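\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem~A}
\newtheorem*{theoremB}{Theorem~B}
\newtheorem*{theoremC}{Theorem~C}
\newtheorem*{theoremD}{Theorem~D}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\PS}{P\Sigma}
\newcommand{\HH}{\mathit{HH}}
\newcommand{\HT}{\mathit{HT}}
\newcommand{\RF}{\widehat{RF_n}}
\newcommand{\ot}{\otimes}

\title[Loop braid groups and the Hochschild cohomology]{Loop braid groups and operations on the Hochschild cohomology of commutative algebras}
\author{Claude}
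\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the operad of all natural operations on the Hochschild cochains of commutative algebras. Its homology in arity $n$ is the homology of the pure loop braid group with coefficients in the completed group ring of the free group of rank $n$. In characteristic zero, every nonzero class acts nontrivially on the cohomology of some finite-dimensional algebra. We deduce exactly which Hodge weights occur in the cup product and in the Gerstenhaber bracket, and we prove that a product of $n$ classes of positive degree has weight at least $n$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The Hochschild cohomology of a commutative algebra carries two classical structures. The first consists of the cup product and the Gerstenhaber bracket~\cite{G}, and exists for all associative algebras. The second consists of the Adams operations, whose eigenspaces in characteristic zero form the Hodge decomposition~\cite{GS,L,Q}. This raises the problem of describing how the two structures interact and whether there are any other operations.

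For associative algebras the corresponding problem is solved. Batanin and Markl~\cite{BM} proved that the operad of all natural operations has the homotopy type of the chains on the little disks operad. For commutative algebras, the operations with one input are known~\cite{GS2,Mc}. Klamt~\cite{Kl1}, working in the framework of Wahl~\cite{W}, found all formal operations on Hochschild \emph{chains}. Cochains, unlike chains, can be substituted into one another, and to our knowledge their operations have not been determined even for two inputs. The best general result we know of is due to Bergeron and Wolfgang~\cite{BW}. They showed by examples that neither the cup product nor the bracket respects the Hodge grading, and proved that both respect the associated increasing filtration. For the cup product this had been conjectured by Gerstenhaber and Schack.

In this paper we compute the operad $\B$ of all natural operations in the commutative case. By {\bf Theorem~A}, which holds over the integers, $\B$ is quasi-isomorphic to a suboperad built from non-planar cacti with a loop drawn on them, and
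\[
H_*(\B(n))\cong H_*\big(\PS_n;\widehat{\mathbb Z F_n}\big).
\]
Here $\PS_n$ is the pure loop braid group, acting on the free group $F_n$. {\bf Theorem~B} says that in characteristic zero none of these classes is an artifact of the definition: each is visible on the cohomology of an ordinary finite-dimensional algebra.

Together the two theorems turn questions about all commutative algebras into questions about free groups. In {\bf Theorem~C} we use this to list the Hodge components of the cup product and of the bracket that can be nonzero. We also obtain a \emph{lower} bound for the weight of a long product, by means of a Drinfeld associator.

The last application concerns the ring structure. For smooth varieties, Hochschild cohomology is isomorphic as an algebra to the cohomology of polyvector fields~\cite{K,CV}. The additive statement holds for arbitrary singularities~\cite{Q,BF}, whereas deformation quantization may fail for singular algebras~\cite{Ma}. {\bf Theorem~D} gives a singular algebra for which the two rings are not even abstractly isomorphic.

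The method comes from~\cite{BM}. One identifies natural operations with trees by evaluating them in a free operad, sorts the trees by a reduced core, and detects operations on generic algebras. Here the cores are cacti, and we need algebras that are generic for cohomology rather than for cochains. Planar cacti underlie the solution of the Deligne conjecture in~\cite{MS}. The non-planar ones were studied in~\cite{Gr,DoG}. The idea of encoding operations by loops in a diagram appears in~\cite{Kl2}, for chains of commutative Frobenius algebras.

\smallskip\noindent
{\bf Conventions.} The ground ring $R$ is $\mathbb Z$ or a field of characteristic zero. It is a field whenever Hodge weights are mentioned, and in Theorems~B, C and~D. Algebras are commutative and unital. An operation of degree $d$ lowers the cochain degree by $d$.

\section{Main results}\label{sec:main}

We begin with the commutative version of the categorical definition in~\cite[Section~1]{BM}. A \emph{pair} $(V,A)$ is a small $R$-linear strict symmetric monoidal category $V$ with a commutative monoid $A$. Morphisms of pairs are linear strict symmetric monoidal functors preserving the monoids. The modules $C^k(A)=V(A^{\ot k},A)$ form the usual cosimplicial module. We write $\bar C^*(A)$ for its normalized complex and $\HH^*(A)$ for the cohomology.

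\begin{definition}
Let $\B(n)_d$ be the module of linear maps $\bar C^*(A)^{\ot n}\to \bar C^{*}(A)$ that lower the degree by $d$, are defined for all pairs, and commute with all morphisms of pairs. With the differential $D$ of the $\mathrm{Hom}$-complex, these modules form a dg operad $\B$.
\end{definition}

\noindent
{\bf Word operations.} Let $F_n$ be the free group on $x_1,\dots,x_n$ and let $w=x_{i_1}^{\epsilon_1}\cdots x_{i_m}^{\epsilon_m}$, with $\epsilon_j=\pm1$. We define $\mu_w(f_1,\dots,f_n)(a_1,\dots,a_l)$ as follows. Cut $a_1,\dots,a_l$ into $m$ consecutive, possibly empty blocks, and reverse the $j$th block if $\epsilon_j=-1$. For each $i$, shuffle together the blocks with $i_j=i$ and apply $f_i$. Multiply the $n$ results. Finally, sum over all choices for which the arities match. The sign of a term is that of the resulting permutation of the $a$'s, times $-1$ for each entry of a reversed block.

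This is the operation dual to the word map $w$ of the shuffle Hopf algebra. That Hopf algebra is graded commutative, so \emph{composition of word operations is substitution of words}. The cup product is $\mu_{x_1x_2}$ and the Adams operation $\psi^m$ is $\mu_{x_1^m}$.

Let $I\subset RF_n$ be the augmentation ideal and $\RF=\varprojlim RF_n/I^m$. We will see that $w\mapsto\mu_w$ extends continuously to $\RF$.

\smallskip\noindent
{\bf Cacti.} Take $n$ numbered copies of the circle $[0,1]/(0\sim1)$, called lobes. Attach the base point of each lobe either to a root $*$ or to a point of another lobe, in a tree-like way. No planar structure is chosen. The space $\M_n$ of all such gluings is a finite cell complex of dimension $n-1$ for $n\geq1$. Its cells are described in Section~\ref{sec:A}. The fundamental groups of the glued graphs, based at $*$, form a local system on $\M_n$ with fibre $F_n$.

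The \emph{pure loop braid group} $\PS_n$ consists of the automorphisms of $F_n$ sending each $x_i$ to a conjugate of itself. It is generated by the automorphisms $\alpha_{ij}$, $i\neq j$, that conjugate $x_i$ by $x_j$ and fix the other generators~\cite{MC}. Moving lobe $i$ once around lobe $j$ has monodromy $\alpha_{ij}^{\pm1}$. Griffin~\cite{Gr} proved that $\M_n$ is aspherical and that these loops identify $\pi_1(\M_n)$ with $\PS_n$.

\begin{theoremA}
The operad $\B$ contains a dg suboperad $\K$ such that the inclusion is a quasi-isomorphism and $\K(n)$ is the cellular chain complex of $\M_n$ with local coefficients $\RF$. Consequently
\[
H_*(\B(n))\cong H_*\big(\PS_n;\RF\big).
\]
An element $w\in F_n\subset\K(n)_0$ is the word operation $\mu_w$.
\end{theoremA}

The operad $\K$ plays the role that braces play for associative algebras. A cactus with a based loop acts by placing $a_1,\dots,a_l$ in order along the loop and letting $f_i$ read whatever lies on the $i$th lobe. The theorem implies that for $n\geq1$ the homology of $\B(n)$ lies in degrees $0,\dots,n-1$.

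\begin{example}\label{ex:two}
For $n=1$ we recover the ring $R[[x_1-1]]$ of~\cite{Mc}. Let $n=2$ and let $R$ be a field. Put $x_1=e^X$ and $x_2=e^Y$, so that the completed group ring is $\hat T=R\langle\!\langle X,Y\rangle\!\rangle$. The space $\M_2$ is a wedge of two circles, whose monodromies are the conjugations by $x_1$ and $x_2$. Since $e^{\mathrm{ad}X}-1$ is $\mathrm{ad}X$ times an invertible operator, $\K(2)$ is isomorphic to
\[
\hat T\oplus\hat T\longrightarrow\hat T,\qquad (u,v)\mapsto[X,u]+[Y,v].
\]
Thus $H_0(\B(2))$ is the space $|\hat T|$ of formal series of cyclic words in two letters. For associative algebras the corresponding space has dimension one.
\end{example}

\begin{theoremB}
Let $\beta\in\B(n)$ be a cycle that is not a boundary. Then there are a finite-dimensional commutative algebra $A$ and alternating multiderivations $f_1,\dots,f_n$ of $A$ such that $\beta(f_1,\dots,f_n)\neq0$ in $\HH^*(A)$.
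\end{theoremB}

\noindent
{\bf Hodge weights.} Recall from~\cite{GS,L} that $\psi^m=\sum_p m^pe^{(p)}$ for orthogonal idempotent chain maps $e^{(p)}$. Each $e^{(p)}$ acts by a linear combination of permutations of the arguments. It vanishes on $\bar C^k$ for $k<p$, and on $\bar C^p$ it is the antisymmetrizer. The map $e^{(0)}=\psi^0$ is the projection to $\bar C^0$. We write $H_{(p)}=e^{(p)}\HH^*(A)$ for the part of \emph{weight} $p$. In particular, $H_{(1)}$ is the Harrison cohomology.

Call a triple $(p,q,r)$ of non-negative integers \emph{admissible} if either $r=p+q$, or
\[
p,q,r\geq2\quad\text{and}\quad p+q-r\ \text{ is positive and even}.
\]

\begin{theoremC}\
\begin{enumerate}
\item The component $H_{(p)}\ot H_{(q)}\to H_{(r)}$ of the cup product is nonzero for some commutative algebra if and only if $(p,q,r)$ is admissible.
\item For $r\geq1$, the component $H_{(p)}\ot H_{(q)}\to H_{(r-1)}$ of the Gerstenhaber bracket is nonzero for some commutative algebra if and only if $(p,q,r)$ is admissible.
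\item For every commutative algebra, a cup product of $n$ classes of positive degree lies in $\bigoplus_{r\geq n}H_{(r)}$.
\end{enumerate}
In {\rm(1)} and {\rm(2)} the algebra can be chosen finite-dimensional.
\end{theoremC}

The restriction $r\leq p+q$ is the theorem of~\cite{BW}, and the parity restriction reflects the equality $A=A^{\rm op}$.

Let $\HT^*(A)$ denote $\HH^*(A)$ with the product $a\wedge b=e^{(p+q)}(a\cup b)$ for $a\in H_{(p)}$ and $b\in H_{(q)}$. The Hochschild chain complex is the symmetric algebra on the Harrison complex, which is a model of the shifted cotangent complex $\mathbb L_A[1]$. The weight-preserving part of deconcatenation is the standard coproduct of this symmetric algebra. So $\HT^*(A)$ is the algebra $\bigoplus_p\mathrm{Ext}_A^{*-p}(\Lambda^p\mathbb L_A,A)$ of derived polyvector fields.

\begin{theoremD}
There is a finite-dimensional commutative algebra $A$ for which $\HH^*(A)$ and $\HT^*(A)$ are not isomorphic as graded $R$-algebras.
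\end{theoremD}

\begin{center}
{\bf Plan for the proofs.}
\end{center}

\noindent
{\bf Section~\ref{sec:forests}} describes natural operations by forests.

\noindent
{\bf Section~\ref{sec:A}} sorts the forests by their underlying cacti. The part of $\B(n)$ over one cactus is a complex of loops in a graph. Its homology, computed in {\bf Appendix~\ref{app}}, gives Theorem~A.

\noindent
{\bf Section~\ref{sec:B}} shows that a class in $H_*(\B)$ is determined by its values on multiderivations, and constructs algebras that detect these values.

\noindent
{\bf Section~\ref{sec:C}} reduces Theorem~C to properties of the Campbell--Hausdorff series.

\noindent
{\bf Section~\ref{sec:D}} applies the construction of Section~\ref{sec:B} to a tree with eight vertices and proves Theorem~D.

\section{Natural operations and forests}\label{sec:forests}

For $k=(k_1,\dots,k_n)$ let $B^l_k$ be the module of natural linear maps
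\[
C^{k_1}(A)\ot\cdots\ot C^{k_n}(A)\longrightarrow C^l(A).
\]
It is cosimplicial in $l$ and simplicial in each $k_i$.

\begin{definition}
A \emph{port} is a pair $(i,j)$ with $1\leq i\leq n$ and $1\leq j\leq k_i$. An \emph{$(l;k)$-forest} is a map $\phi$ that attaches each of the \emph{vertices} $v_1,\dots,v_n$ and each of the \emph{legs} $1,\dots,l$ either to a port or to the root $*$. Whatever is attached to a port $(i,j)$ is a \emph{child} of $v_i$. We require that no vertex be its own descendant.
\end{definition}

A forest defines an operation. Leg $j$ carries $a_j$. Vertex $v_i$ carries the value of $f_i$ whose $j$th argument is the product of everything attached to $(i,j)$. The output is the product of everything attached to the root. Empty products are $1$. For example, $a_2\,f_1(a_1f_2(a_3),1)$ comes from a $(3;2,1)$-forest.

\begin{proposition}\label{prop:forests}
The $(l;k)$-forests form a basis of $B^l_k$.
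\end{proposition}

\begin{proof}
We follow~\cite[Section~2]{BM}. Let $\cF$ be the operad obtained from the operad of unital commutative algebras by freely adjoining operations $f_i$ of arity $k_i$. It has a basis of monomials, a monomial being a commutative product of variables and of expressions $f_i(m_1,\dots,m_{k_i})$ in smaller monomials. The forests are the monomials containing each $f_i$ exactly once.

The PROP generated by $\cF$, with its object $1$, is a pair. Given a pair $(V,A)$ and cochains $g_i\in C^{k_i}(A)$, there is a unique morphism from this pair to $(V,A)$ with $f_i\mapsto g_i$. Hence $\beta\in B^l_k$ is determined by $\beta(f_1,\dots,f_n)\in\cF(l)$.

The endomorphism $f_i\mapsto t_if_i$, $t_i\in\mathbb Z$, multiplies this element by $t_1\cdots t_n$, because $\beta$ is natural and multilinear. So the element is a combination of forests. Conversely, each forest defines a natural operation, whose value on $f_1,\dots,f_n$ is the forest itself.
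\end{proof}

Substituting the Hochschild cofaces and codegeneracies gives the following rules.
\begin{itemize}
\item[(a)] In the $i$th simplicial direction, an inner face merges two adjacent ports of $v_i$. An outer face removes the first or the last port of $v_i$ and moves its content to $\phi(v_i)$. A degeneracy inserts an empty port.
\item[(b)] An inner coface doubles a leg. An outer coface attaches a new first or last leg to the root. A codegeneracy erases a leg.
\end{itemize}

Let $K^l$ be the normalized total chain complex of $B^l_{\bullet,\dots,\bullet}$. Its basis is the finite set of forests with $l$ legs and no empty ports, graded by the number of ports. Let $\bar K^l\subset K^l$ be the common kernel of the codegeneracies. By the Dold--Kan theorem, $\bar C^k$ is a natural direct summand of $C^k$, and therefore
\begin{equation}\label{eq:tot}
\B(n)_d=\prod_{l\geq0}\bar K^l_{d+l},
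\end{equation}
with the total differential. Composition is substitution of forests, and forests with an empty port are discarded.

\section{Cacti and proof of Theorem~A}\label{sec:A}

A \emph{cactus} is a forest $c$ with no legs and no empty ports. Let $p_i$ be the number of ports of $v_i$. Put $|c|=\sum p_i$ and $\Delta^c=\Delta^{p_1}\times\cdots\times\Delta^{p_n}$. The graph $Y_c$ has the root and the ports as its vertices, and for each $i$ it has a lobe
\[
c(v_i)\to(i,1)\to\cdots\to(i,p_i)\to c(v_i)
\]
with $p_i+1$ edges. By rule (a), the faces of $c$ are again cacti. They correspond to the edges $e$ of $Y_c$ that are not loops, and the face $c/e$ comes with the homotopy equivalence $Y_c\to Y_{c/e}$ that collapses $e$.

A point of $\Delta^c$ assigns lengths to the edges so that each lobe has length one. Thus $\M_n$ is glued from the cells $\Delta^c$. Its only vertex is the rose, in which all lobes are attached to the root.

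For a finite connected pointed graph $Y$, subdivide $Y^l$ according to the relative order of the coordinates that lie on a common edge. The cells are products of simplices. The spaces $Y^l$ form a cosimplicial cell complex: the cofaces double a coordinate or insert the base point at either end, and the codegeneracies forget a coordinate. Let $\bar C_*(Y^l)$ be the cellular chains killed by all codegeneracies, and let
\[
\Omega(Y)_d=\prod_{l\geq0}\bar C_{d+l}(Y^l)
\]
be the total complex. It vanishes for $d>0$, because $\dim Y^l\leq l$.

\begin{lemma}\label{lem:split}
The complex $\B(n)$ is the total complex of the finite complex of complexes
\[
\cdots\longrightarrow\bigoplus_{|c|=2}\Omega(Y_c)\longrightarrow\bigoplus_{|c|=1}\Omega(Y_c)\longrightarrow\bigoplus_{|c|=0}\Omega(Y_c).
\]
The arrows are the sums of the collapse maps, with the incidence signs of the faces of $\Delta^c$.
\end{lemma}

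\begin{proof}
Let $E^l$ be the realization of the multisimplicial set of forests with $l$ legs, so that $K^l=C_*(E^l)$. Take a forest with no empty ports. Erase its legs, and then the ports that have become empty. What remains is a cactus $c$. Each erased port lies on a definite edge of $Y_c$, and the erased ports on one edge are ordered. The forests that yield $c$ therefore correspond to the cells of $Y_c^l$.

Edge lengths for $Y_c$, together with $l$ points of $Y_c$, determine the positions of all ports on their lobes, by affine interpolation along the edges. This defines continuous maps $\Delta^c\times Y_c^l\to E^l$. By rule (a), over a face of $\Delta^c$ the map factors through the corresponding collapse. The products of open cells are mapped bijectively to the open cells of $E^l$.

So $E^l$, with its skeleta, is obtained by gluing the compact spaces $\Delta^c\times Y_c^l$ along the collapses, which are cellular. Hence $K^l$ is the total complex of $c\mapsto C_*(Y_c^l)$. By rule (b) this identification commutes with cofaces and codegeneracies. Now apply~\eqref{eq:tot} and note that there are finitely many cacti.
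\end{proof}

An edge path $\gamma$ of length $m$ in $Y$ is a cellular map $[0,m]\to Y$. The simplex $\{0\leq t_1\leq\cdots\leq t_l\leq m\}$ is a union of cells of $[0,m]^l$. Orient it as the standard simplex and let $\gamma_l\in C_l(Y^l)$ be the image of its fundamental chain. The next lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:loops}
The homology of $\Omega(Y)$ is concentrated in degree zero. The assignment $\gamma\mapsto(\gamma_l)_{l\geq0}$ extends to an isomorphism from the completed group ring of $\pi_1(Y)$ onto the module of cycles $Z_0\Omega(Y)=H_0\Omega(Y)$. This isomorphism commutes with collapses of edges, and its $l$th component factors through $R\pi_1(Y)/I^{l+1}$.
\end{lemma}

\begin{proof}[Proof of Theorem~A]
In the decomposition of Lemma~\ref{lem:split}, put
\[
\K(n)_d=\bigoplus_{|c|=d}Z_0\Omega(Y_c).
\]
This is a subcomplex of $\B(n)$. By Lemma~\ref{lem:loops} it is the cellular chain complex of $\M_n$ with coefficients in $\RF$. The inclusion is a quasi-isomorphism on each quotient of the finite filtration by $|c|$, hence a quasi-isomorphism. Griffin's theorem now gives the formula for the homology.

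We check that $\K$ is a suboperad. For a forest $\phi$, let $\nu(\phi)$ be the number of ports to which some vertex is attached. This is $|c|$ for the underlying cactus $c$. Since $\Omega(Y_c)$ vanishes in positive degrees, an element $\beta\in\B(n)_d$ belongs to $\K(n)$ exactly when $\nu\leq d$ on all terms of $\beta$ and $\nu\leq d-1$ on all terms of $D\beta$. This condition is invariant under renumbering the vertices, and it holds for the identity. As $D$ is a derivation, it remains to show that
\[
\nu(\phi\circ_i\phi')\leq\nu(\phi)+\nu(\phi').
\]
The ports of $\phi\circ_i\phi'$ are the ports of $\phi$ at the vertices other than $v_i$, and the ports of $\phi'$. A port of the first kind receives a vertex only if it did so in $\phi$. A port of the second kind receives a vertex only if it did so in $\phi'$, or if it equals $\phi'(j)$ for a leg $j$ such that $(i,j)$ received a vertex in $\phi$. The inequality follows.

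Finally, let $Y$ be the rose and let $\gamma$ be the loop spelling a word $w$ of length $m$. The top cells of the simplex in $[0,m]^l$ are the ways of cutting $1,\dots,l$ into $m$ blocks. The image of such a cell is the sum of the cells of $Y^l$ indexed by the shuffles in the definition of $\mu_w$. Reordering the coordinates contributes the sign of the permutation, and each reversed coordinate contributes $-1$. So $(\gamma_l)_l=\mu_w$.
\end{proof}

We write $\mu_u$ for the operation corresponding to any $u\in\RF=\K(n)_0$. The rest of the paper uses the monodromy of $\M_n$, but not its asphericity.

\section{Generic algebras and proof of Theorem~B}\label{sec:B}

From now on $R$ is a field. For $p=(p_1,\dots,p_n)$ let $\cO_p$ be the operad of commutative algebras equipped with alternating multiderivations $f_i$ of arity $p_i$. Let $D_p^l\subset\cO_p(l)$ be the part of degree one in each $f_i$. It is a cosimplicial vector space, and we denote its normalization by $\bar D^*_p$.

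We will use the standard fact that an alternating cochain $f$ is a cocycle if and only if it is a multiderivation~\cite{GS}. This holds in any pair. Indeed, put
\[
h(a,b;\dots)=f(ab,\dots)-af(b,\dots)-bf(a,\dots).
\]
Then $\delta f(a_0,a_1,\dots)=-\sum_i h(a_{i-1},a_i;\dots)$, with the remaining arguments in their order. So $h=0$ implies $\delta f=0$, and the converse is clear in arity at most one. In higher arity, add the equation $\delta f=0$ to its transpose in $a_0,a_1$. The result is $2h_{01}+h_{12}+h_{02}=0$, where $h_{ij}=h(a_i,a_j;a_k,a_3,\dots)$ and $\{i,j,k\}=\{0,1,2\}$. This equation and its cyclic permutations force $h=0$.

\begin{proposition}\label{prop:eval}
Evaluation on the generators $f_1,\dots,f_n$ induces an isomorphism
\[
H_d(\B(n))\cong\prod_pH^{|p|-d}(D_p^\bullet),\qquad |p|=p_1+\cdots+p_n.
\]
Moreover, $D_p^l$ has a basis formed, up to sign, by the monomials in which every argument of every $f_i$ is a single variable or a single expression $f_j(\dots)$.
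\end{proposition}

\begin{proof}
Precomposition with the idempotents $e^{(p_1)}\ot\cdots\ot e^{(p_n)}$ splits $K^l$ into a finite direct sum of subcomplexes $K^l_p$. Only forests with $k_i\geq p_i$ for all $i$ contribute to $K_p^l$.

In the lowest degree $|p|$, the complex $K^l_p$ is the multilinear part of the operad generated over commutative algebras by normalized alternating operations $f_i$. The boundaries from degree $|p|+1$ are spanned by the forests into which one $\delta f_i$ has been substituted. They form the multilinear part of the ideal generated by the $\delta f_i$. Hence evaluation identifies $H_{|p|}(K_p^l)$ with $D_p^l$.

To see that there is no other homology, filter $K^l$ by the total depth. By this we mean the number of pairs $(y,v_i)$ such that the leg or vertex $y$ is a descendant of $v_i$. Outer faces lower the total depth, because ports are nonempty. Inner faces and permutations of ports preserve it.

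The associated graded complex is a direct sum over the possible sets of children $S_1,\dots,S_n$ of $v_1,\dots,v_n$. The corresponding summand is $Q(S_1)\ot\cdots\ot Q(S_n)$. Here $Q(S)$ is spanned in degree $k$ by the ordered partitions of $S$ into $k$ nonempty blocks, and its differential merges adjacent blocks with alternating signs.

Now $Q(S)$ is the chain complex of the cube $[0,1]^S$ modulo its boundary, in the standard triangulation. Its homology is spanned by the alternating sum of all orderings of $S$, which has degree $|S|$ and weight $|S|$. Therefore the associated graded complex of $K_p^l$ has homology in degree $|p|$ only, with one basis element for each choice of children such that $|S_i|=p_i$. This proves the statement about the basis. It also shows that $K^l\to\bigoplus_pD_p^l$ is a quasi-isomorphism, with $D_p^l$ placed in degree $|p|$.

These maps are cosimplicial, so they remain quasi-isomorphisms after normalization in $l$. Thus $\B(n)\to\prod_p\bar D_p^*$ is a quasi-isomorphism modulo the terms with $l>m$, for each $m$. Both sides are the limits of these towers of surjections, and the proposition follows.
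\end{proof}

The generic algebra of~\cite[Appendix~B]{BM} is free, so it detects cochain operations but has little cohomology. We impose relations that create Hochschild cycles.

\begin{definition}\label{def:generic}
Let $\cO$ be $\cO_p$, or a quotient of $\cO_p$ by relations homogeneous in each $f_i$. Let $\Gamma$ be a finite simple graph. Take the free $\cO$-algebra on the vertices of $\Gamma$. Divide it by the monomials of degree at least two in some variable or in some $f_i$, and by the $\cO$-ideal generated by the products $ab$ for the edges $\{a,b\}$ of $\Gamma$. We denote the quotient by $A(\cO,\Gamma)$.
\end{definition}

This is a finite-dimensional commutative algebra with alternating multiderivations $f_i$. It is multigraded by the variables and by the $f_i$. Write $D^l\subset\cO(l)$ for the part of degree one in each $f_i$.

\begin{lemma}\label{lem:detect}
Suppose that $a_1,\dots,a_l$ is an induced path in $\Gamma$, and let $A=A(\cO,\Gamma)$. Let $\xi$ be a linear form on $D^l$ that vanishes on the images of all the cofaces $d^0,\dots,d^l$. Then $\xi$ defines a linear form on $A$ supported in multidegree $a_1\cdots a_lf_1\cdots f_n$, and
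\[
\Xi(u)=\xi\big(u(a_1,\dots,a_l)\big)
\]
is a well-defined linear form on $\HH^l(A)$. On the class defined by a cocycle $z\in D^l$ it takes the value $\xi(z)$.
\end{lemma}

\begin{proof}
In the stated multidegree, the free algebra is $D^l$. The only relations of $A$ in this multidegree come from the edges of the path. The ideal generated by $a_ia_{i+1}$ contributes exactly $d^iD^{l-1}$. So $\xi$ descends to $A$.

In the same multidegree, the ideals $a_1A$ and $a_lA$ are the images of $d^0$ and $d^l$, so $\xi$ vanishes on them. For \emph{any} cochain $h\in C^{l-1}(A)$, the relations $a_ia_{i+1}=0$ give
\[
\delta h(a_1,\dots,a_l)=a_1h(a_2,\dots,a_l)\pm h(a_1,\dots,a_{l-1})a_l .
\]
Hence $\Xi(\delta h)=0$. The last statement is clear from the definition.
\end{proof}

\begin{proof}[Proof of Theorem~B]
By Proposition~\ref{prop:eval}, there is a $p$ for which $z=\beta(f_1,\dots,f_n)$ is nonzero in some $H^l(D_p^\bullet)$. The linear dual of $D_p^\bullet$ is a simplicial vector space. By the Moore normalization theorem, each of its homology classes has a representative killed by all faces. So every linear form on $H^l(D_p^\bullet)$ is represented by a form $\xi$ as in Lemma~\ref{lem:detect}. Choose one with $\xi(z)\neq0$, and let $\Gamma$ be the path with $l$ vertices.
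\end{proof}

\section{Cyclic words and proof of Theorem~C}\label{sec:C}

We keep the notation of Example~\ref{ex:two}, and write $|u|$ for the image of $u\in\hat T$ in $|\hat T|$. Put $Z=\log(e^Xe^Y)$. Let $z^r_{p,q}$ be the part of $|Z^r/r!|$ that has degree $p$ in $X$ and degree $q$ in $Y$.

\begin{proposition}\label{prop:bch}
One has $z^r_{p,q}\neq0$ if and only if $(p,q,r)$ is admissible.
\end{proposition}

\begin{proof}
Clearly $z^r_{p,q}=0$ for $r>p+q$. If $X$ and $Y$ are made to commute, $Z$ becomes $X+Y$. This shows that $z^{p+q}_{p,q}\neq0$. If $p\leq1$ or $q\leq1$, there is only one cyclic word of bidegree $(p,q)$, and the same specialization shows that $z^r_{p,q}=0$ for $r\neq p+q$. For $r\leq1$ the claim follows from $|Z|=|X+Y|$.

The series $Z(Y,X)$ is conjugate to $Z(X,Y)$, and $Z(-X,-Y)=-Z(Y,X)$. Hence $|Z^r|$ is symmetric in $X$ and $Y$, and $z^r_{p,q}=0$ when $p+q-r$ is odd.

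It remains to prove nonvanishing for admissible triples with $r<p+q$. Adding a central element to $X$ adds the same element to $Z$. So the derivation $X\mapsto1$, $Y\mapsto0$ sends $z^r_{p,q}$ to $z^{r-1}_{p-1,q}$, and similarly for $Y$. Since $r-2\leq(p-2)+(q-2)$, it suffices to treat the case
\[
r=2,\qquad 2\leq p\leq q,\qquad q-p\text{ even}.
\]

The element $z^2_{p,q}$ has rational coefficients, so we may test it on real matrices. Take
\[
X=\begin{pmatrix}0&2u\\0&0\end{pmatrix},\qquad
Y=\begin{pmatrix}0&-\theta\\\theta&0\end{pmatrix}.
\]
Then $\frac12\mathrm{tr}(e^Xe^Y)=\cos\theta+u\sin\theta$. The function $\Phi(c)=-(\arccos c)^2$ is analytic at $c=1$, and
\[
\tfrac12\mathrm{tr}(Z^2)=\Phi(\cos\theta+u\sin\theta).
\]
The coefficient of $u^p$ is $2(-1)^{p-1}g_p(\theta)/p!$, where
\[
g_p=\tfrac12(-1)^{p-1}\Phi^{(p)}(\cos\theta)\sin^p\theta .
\]
We have $g_1=\theta$, and differentiation gives
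\[
g_{p+1}=g_p'-p\cot\theta\cdot g_p
=\Big(g_p'-\frac p\theta\, g_p\Big)+p\Big(\frac1\theta-\cot\theta\Big)g_p .
\]
The odd series $1/\theta-\cot\theta$ has a positive coefficient in every odd degree. Suppose that $g_p$ is a combination of $\theta^p,\theta^{p+2},\dots$ with non-negative coefficients, the first of them positive. Then the first summand above is a non-negative combination of $\theta^{p+1},\theta^{p+3},\dots$, and in the second summand all these powers have positive coefficients. By induction, for $p\geq2$ the coefficient of $\theta^q$ in $g_p$ is positive for $q=p,p+2,\dots$. Hence $z^2_{p,q}\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~C\,{\rm(1)}]
For integers $m,s,t$, the operation $\psi^m\circ\cup\circ(\psi^s\ot\psi^t)$ corresponds to the word
\[
(x_1^sx_2^t)^m=\exp\big(mZ(sX,tY)\big).
\]
In each cochain degree both operations are polynomial in $m,s,t$. Comparing coefficients shows that the class of $e^{(r)}\circ\cup\circ(e^{(p)}\ot e^{(q)})$ in $H_0(\B(2))=|\hat T|$ is $z^r_{p,q}$. If this class is zero, the operation vanishes on the cohomology of every algebra. Otherwise Theorem~B applies. Proposition~\ref{prop:bch} decides between the two cases.
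\end{proof}

\begin{proof}[Proof of Theorem~C\,{\rm(2)}]
Up to a sign depending on the degree of its first argument, the bracket is a cycle in $\B(2)_1$. Let $f,g$ be the generators of $\cO_{p,q}$. By Proposition~\ref{prop:eval} and Theorem~B, we must decide whether $e^{(r-1)}[f,g]$ is zero in $H^{p+q-1}(D^\bullet_{p,q})$. The case $p=q=0$ is trivial, so assume $p+q\geq1$.

The complex $\bar D_{p,q}^*$ is spanned by the basis monomials in which every variable is an argument of $f$ or $g$. It therefore starts in degree $p+q-1$ and has no coboundaries there. In this degree it is the direct sum of the span $M$ of the monomials $f(g(\dots),\dots)$ and the span of the monomials $g(f(\dots),\dots)$. Both are stable under the $e^{(j)}$, and $[f,g]=f\circ g\pm g\circ f$ has one term in each. If $p=0$, then $M=0$. By symmetry, it is enough to prove for $p\geq1$ that $e^{(r-1)}(f\circ g)\neq0$ if and only if $z^r_{p,q}\neq0$.

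Identify $M$ with the part of $\hat T$ of bidegree $(p-1,q)$. The word with $Y$ in the positions $J$ and $X$ in the remaining positions $J'$ corresponds to $f(g(a_J),a_{J'})$, multiplied by the sign of the shuffle $(J,J')$. Since $f$ and $g$ are alternating, a signed permutation of the variables acts by permuting the letters. Consequently $\psi^m$ acts by dividing a word into $m$ subwords in all possible ways and concatenating them.

This operator $\Psi^m$ is the $m$th convolution power of the identity of the Hopf algebra $\hat T$, in which $X$ and $Y$ are primitive. It multiplies the $j$th power of a Lie series by $m^j$, and it commutes with $\mathrm{ad}X$ and $\mathrm{ad}Y$.

Define the cyclic derivative $\nabla:|\hat T|\to\hat T$ by requiring that the part of $w(X+U,Y)$ linear in a new letter $U$ be $|U\,\nabla w|$. Gerstenhaber's formula reads
\[
f\circ g=\sum_{j=0}^{p-1}(-1)^{j(q-1)}f\big(a_1,\dots,a_j,g(a_{j+1},\dots,a_{j+q}),\dots\big).
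\]
Moving $g(\dots)$ to the front changes the sign to $(-1)^{jq}$, which is the sign of the shuffle. So $f\circ g$ corresponds to
\[
\sum_{j=0}^{p-1}X^jY^qX^{p-1-j}=\nabla|X^pY^q|=p!\,q!\sum_r\nabla z^r_{p,q}.
\]

The part of $Z(X+U,Y)$ linear in $U$ is obtained by applying a series in $\mathrm{ad}X$ and $\mathrm{ad}Y$ to $U$. Therefore $\nabla|Z^r|$ is obtained by applying such a series to $Z^{r-1}$, and $\Psi^m$ acts on it as $m^{r-1}$. Hence $e^{(r-1)}(f\circ g)$ corresponds to $p!\,q!\,\nabla z^r_{p,q}$. Finally, $\nabla$ is injective in bidegree $(p,q)$, because $|X\nabla w|=pw$.
\end{proof}

For $S\subset\{1,\dots,n\}$ let $x_S$ be the product of the $x_i$, $i\in S$, in increasing order.

\begin{lemma}\label{lem:assoc}
There are Lie series $\eta_1,\dots,\eta_n\in\RF$ such that, for all $S$ and $r$,
\[
(\log x_S)^r=\Big(\sum_{i\in S}\eta_i\Big)^r\quad\text{in }H_0\big(\PS_n;\RF\big).
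\]
\end{lemma}

\begin{proof}
Let $P$ be the pure braid group on the strands $0,\dots,n$. Identify $F_n$ with the kernel of forgetting strand $0$, so that in the braid $x_1\cdots x_m$ strand $0$ encircles the strands $1,\dots,m$. The group $P$ acts on $F_n$ by conjugation, through elements of $\PS_n$.

We use the following form of Drinfeld's theorem~\cite{Dr}; see~\cite[Introduction and Section~3]{AET}. Let $\hat{\mathfrak t}$ be the completed Lie algebra of infinitesimal braids, with generators $t_{ij}$. A rational associator defines a functor on parenthesized braids, which sends a braid to an element of $\exp\hat{\mathfrak t}$ times the underlying permutation. It has these two properties.
\begin{itemize}
\item[(i)] For each parenthesization it induces an isomorphism from the Malcev completion $P(R)$ onto $\exp\hat{\mathfrak t}$. This isomorphism maps $F_n(R)$ onto the exponential of the closed Lie subalgebra generated by the $t_{0i}$.
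\item[(ii)] The square of the braiding of strand $0$ with a bracketed group of strands $1,\dots,m$ is sent to $\exp(t_{01}+\cdots+t_{0m})$.
\end{itemize}
Fix a parenthesization, let $\rho$ be the isomorphism in (i), and put $\eta_i=\rho^{-1}(t_{0i})$.

Let $m=|S|$. The Artin generators, or their inverses, act by $x_i\mapsto x_{i+1}$ and $x_{i+1}\mapsto x_{i+1}^{-1}x_ix_{i+1}$. Applying them successively, starting with the last factor, we find a braid that conjugates $x_1\cdots x_m$ into $x_S$. Its permutation fixes $0$ and takes $\{1,\dots,m\}$ to $S$. Regard it as a parenthesized braid between a parenthesization as in (ii) and the fixed one. Applying the functor, we see that $\rho(x_S)$ is conjugate in $\exp\hat{\mathfrak t}$ to $\exp(\sum_{i\in S}t_{0i})$. So an element of $P(R)$ takes $\log x_S$ to $\sum_{i\in S}\eta_i$.

The kernel $J$ of $\RF\to H_0(\PS_n;\RF)$ is the sum of the images of the finitely many operators $\alpha_{ij}-1$. It is closed, since $\RF$ is linearly compact. The condition $(b-1)\RF\subset J$ therefore defines a Zariski closed subset of elements $b\in P(R)$. This subset contains $P$, so it is all of $P(R)$. As $P(R)$ acts by algebra automorphisms, the lemma follows.
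\end{proof}

\begin{proof}[Proof of Theorem~C\,{\rm(3)}]
The projection to positive degrees is $1-\psi^0$. As in the proof of (1), the operation $e^{(r)}\circ\mu_{x_1\cdots x_n}\circ(1-\psi^0)^{\ot n}$ equals $\mu_u$ with
\[
u=\frac1{r!}\sum_S(-1)^{n-|S|}(\log x_S)^r .
\]
By Lemma~\ref{lem:assoc}, we may replace $\log x_S$ by $\sum_{i\in S}\eta_i$ without changing the class of $u$. The alternating sum then retains only the monomials of length $r$ in the $\eta_i$ that contain every $\eta_i$. For $r<n$ there are none. So $\mu_u$ is a boundary by Theorem~A.
\end{proof}

\section{A singular algebra and proof of Theorem~D}\label{sec:D}

Let $f,g$ be the generators of $\cO_{2,2}$, and let $\cO$ be the quotient of $\cO_{2,2}$ by the relation $e^{(4)}(f\cup g)=0$. Let $\Gamma$ be the tree that consists of a path $a_1,a_2,a_3,a_4$, two further vertices $b,b'$ joined to $a_1$, and two further vertices $c,c'$ joined to $a_4$. We take $A=A(\cO,\Gamma)$.

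Since $z^2_{2,2}\neq0$, Proposition~\ref{prop:eval} shows that $e^{(2)}(f\cup g)$ is nonzero in $H^4(D_{2,2}^\bullet)$. Choose a linear form on this space that is nonzero on $e^{(2)}(f\cup g)$ and vanishes on all weights other than $2$. Represent it by a form $\xi$ on $D^4_{2,2}$ that kills the images of all cofaces.

The element $e^{(4)}(f\cup g)$ is an alternating multiderivation with four inputs. The ideal it generates therefore meets $D^4_{2,2}$ only in its scalar multiples, and $\xi$ descends to $\cO$. Lemma~\ref{lem:detect} gives a linear form $\Xi$ on $\HH^4(A)$ with
\begin{equation}\label{eq:nonzero}
\Xi(f\cup g)\neq0 .
\end{equation}
The four extra vertices of $\Gamma$ are there to secure the next lemma.

\begin{lemma}\label{lem:rigid}
If $u$ and $v$ are symmetric $2$-cocycles of $A$, then $\Xi(u\cup v)=0$.
\end{lemma}

\begin{proof}
We first record two facts about $A$. Its part of degree zero in $f$ and $g$ has a basis of squarefree monomials containing no edge of $\Gamma$. For distinct variables $x,y,z$, its part of multidegree $xyzf$ is spanned by
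\[
xf(y,z),\qquad yf(z,x),\qquad zf(x,y).
\]
Each edge among $x,y,z$ identifies two of these elements: the edge $\{x,y\}$ gives $f(xy,z)=0$, that is, $xf(y,z)=yf(z,x)$. There are no other relations, so all three elements are nonzero. The same holds for $g$.

If $y$ and $z$ are neighbours of $a_1$, the cocycle identity for $(z,a_1,y)$ and the symmetry of $u$ give
\begin{equation}\label{eq:cocycle}
z\,u(a_1,y)=y\,u(a_1,z).
\end{equation}
Put $s=u(a_1,a_2)$ and $t=v(a_3,a_4)$. Then $\Xi(u\cup v)=\xi(st)$, and $bs\in a_2A$ by~\eqref{eq:cocycle}. We may assume that $u$ and $v$ are multihomogeneous, that $s,t\neq0$, and that $st$ has multidegree $a_1a_2a_3a_4fg$. There are two cases.

\emph{Case 1: one of $s,t$ involves both $f$ and $g$.} The two ends of $\Gamma$ play the same role, so we may suppose that it is $t$. Then $t$ involves at least three variables, and $s$ is a multiple of $1$ or of some $a_i$. The monomials $b$, $ba_3$ and $ba_4$ do not lie in $a_2A$. Hence $s$ is a multiple of $a_1$ or $a_2$. Since
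\[
\delta h(a_1,a_2)=a_1h(a_2)+h(a_1)a_2,
\]
we can make $s$ vanish by subtracting a coboundary from $u$. Therefore $\Xi(u\cup v)=0$.

\emph{Case 2: each of $s,t$ involves one of $f,g$.} We show that this cannot happen. Each of $s,t$ must involve exactly two variables, say $s=\lambda f(a_i,a_j)$ with $\lambda\neq0$.

If $2\notin\{i,j\}$, then $bs$ is nonzero and does not involve $a_2$, which contradicts $bs\in a_2A$. If $\{i,j\}=\{2,k\}$ with $k=3$ or $4$, then $bf(a_2,a_k)$ must be a multiple of $a_2f(a_k,b)$. This is false, because $b$ is adjacent to neither $a_2$ nor $a_k$.

So $\{i,j\}=\{1,2\}$. Then $u$ has the same multidegree as $f$, and $u(a_1,y)=\lambda_yf(a_1,y)$ for each of the three neighbours $y=a_2,b,b'$ of $a_1$. For two distinct neighbours we have
\[
zf(a_1,y)=a_1f(y,z)=-yf(a_1,z)\neq0 .
\]
Thus~\eqref{eq:cocycle} gives $\lambda_y=-\lambda_z$ for all three pairs. All $\lambda_y$ vanish, which contradicts $s\neq0$.
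\end{proof}

\begin{proof}[Proof of Theorem~D]
The space $\HH^2(A)$ has weights $1$ and $2$, and the classes of weight $1$ are represented by symmetric cocycles. Let $P_{pq}\subset\HH^4(A)$ be the span of the cup products of degree two classes of weights $p$ and $q$. By Theorem~C,
\[
P_{11}\subset H_{(2)},\qquad P_{12}\subset H_{(3)},\qquad P_{22}\subset H_{(2)}\oplus H_{(4)} .
\]
The products of degree two classes span $P=P_{11}+P_{12}+P_{22}$ in the algebra $\HH^*(A)$. In the algebra $\HT^*(A)$ they span $P'=P_{11}\oplus P_{12}\oplus e^{(4)}P_{22}$.

The map $e^{(4)}:P\to e^{(4)}P_{22}$ is onto, and its kernel contains $P_{11}\oplus P_{12}$. By the defining relation of $\cO$, the kernel also contains $f\cup g$, which is therefore of weight $2$. By~\eqref{eq:nonzero} and Lemma~\ref{lem:rigid}, $f\cup g\notin P_{11}$. All these spaces are finite-dimensional, so $\dim P>\dim P'$. An isomorphism of graded algebras would make the two dimensions equal.
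\end{proof}

\appendix
\section{Loops in a graph}\label{app}

Lemma~\ref{lem:loops} is a form of the classical description of the completed group ring by the cobar construction; compare Beilinson's theorem in~\cite[Section~3]{DeG}. We include a proof because we need the integral statement and the explicit cycles.

\begin{proof}[Proof of Lemma~\ref{lem:loops}]
Put $H=H_1(Y;R)$ and $\pi=\pi_1(Y)$. Normalization is an exact functor, and $H_*(Y^l)=(R\oplus H)^{\ot l}$. Hence the homology of $\bar C_*(Y^l)$ is $H^{\ot l}$, placed in degree $l$.

Let $\Omega_m$ be the quotient of $\Omega(Y)$ by the factors with $l>m$. By induction, the homology of $\Omega_m$ is concentrated in degree zero and there are exact sequences
\begin{equation}\label{eq:ses}
0\to H^{\ot m}\to H_0(\Omega_m)\to H_0(\Omega_{m-1})\to0 .
\end{equation}
The towers $\Omega_m$ and $H_0(\Omega_m)$ consist of surjections. So the homology of $\Omega(Y)$ is $\varprojlim H_0(\Omega_m)$, in degree zero.

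For a based edge loop $\gamma$, the faces of the simplex give
\[
\partial\gamma_l=\sum_{i=0}^l(-1)^id^i\gamma_{l-1}.
\]
The codegeneracies kill $\gamma_l$, because $C_l(Y^{l-1})=0$. Thus $(\gamma_l)_l$ is a cycle of $\Omega(Y)$. For composable paths, cutting the simplex at the junction gives
\[
(\gamma\gamma')_l=\sum_{i+j=l}\gamma_i\times\gamma'_j .
\]

A path that runs along an edge and back factors through a based loop in the graph $[0,1]$. For this loop $\gamma_l=0$ for all $l\geq1$. Indeed, by induction $\gamma_l$ is an $l$-cycle in $[0,1]^l$. Hence $(\gamma_l)_l$ depends only on the class of $\gamma$ in $\pi$. A segment on which the path is constant also contributes nothing, which gives the compatibility with collapses.

We have obtained a linear map $R\pi\to Z_0\Omega(Y)$ that turns products into cross products. The image of $(\gamma^{(1)}-1)\cdots(\gamma^{(m)}-1)$ vanishes in the factors $l<m$. In the factor $l=m$ it is the class
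\[
[\gamma^{(1)}]\ot\cdots\ot[\gamma^{(m)}]\in H^{\ot m}.
\]
So there are induced maps $R\pi/I^{m+1}\to H_0(\Omega_m)$. Moreover, the composite of the canonical surjection $H^{\ot m}\to I^m/I^{m+1}$ with the induced map $I^m/I^{m+1}\to H^{\ot m}$ is the identity, so both are isomorphisms. By~\eqref{eq:ses} and induction, $R\pi/I^{m+1}\cong H_0(\Omega_m)$. Passing to the limit finishes the proof.
\end{proof}

\noindent
{\bf Problem.} We have not found a closed formula for $H_*(\PS_n;\RF)$ when $n\geq3$. A good description of $H_0$ should give the exact list of Hodge weights in an $n$-fold cup product. For $n\geq3$, Theorem~C provides only bounds.

\end{document}
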